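# Which small quasi-quantum groups are twists of Hopf algebras?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu gave a sufficient condition for his quasi-Hopf analogue of $\mathbf u_q(\mathfrak{sl}_2)$ not to be twist equivalent to a Hopf algebra. We prove that the condition is also necessary, and we solve the same problem for the quasi-Frobenius–Lusztig kernels of all simple Lie algebras. We then solve it for the small quasi-quantum group $u_q(G)$ of every simply connected almost simple group at every root of unity. In particular, the module category of the triplet vertex algebra $\mathcal W_p$ has no fiber functor for any $p\ge2$. The main tool is a Lefschetz fixed point argument on a twisted quantum flag variety.

## 1. Introduction

We work over $\mathbb C$ and write $v$ for the $2$-adic valuation. A finite-dimensional quasi-Hopf algebra $H$ is *genuine* if it is not twist equivalent to a Hopf algebra. Equivalently, $\operatorname{rep}H$ has no fiber functor [EGNO, §§5.13–5.15].

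### Previous results

There are two families of quasi-Hopf analogues of small quantum groups.

The first consists of Drinfeld doubles. For $n\ge 2$ and $q$ a primitive $n^2$-th root of unity, it contains Liu's algebras $D(A(n,s,q))$, with $s\mid n$, and the quasi-Frobenius–Lusztig kernels $\mathrm Q\mathbf u_q(\mathfrak g)=D(A_q(\mathfrak g))$ of [LVZ].

- Etingof and Gelaki [EG] showed that $D(A_q(\mathfrak g))$ is a twist of $\mathbf u_q(\mathfrak g)$ if $n$ is odd and prime to the Cartan determinant, with a further restriction in type $G_2$.
- Liu [Liu] showed that $D(A(n,s,q))$ is genuine if $v(s)<v(n)$. His method, which he credits to Ng, is to restrict the associator to one-dimensional modules.
- Liu, Van Oystaeyen and Zhang [LVZ, §6] stated sufficient conditions for $\mathrm Q\mathbf u_q(\mathfrak g)$ to be genuine, using the same method.
- For the semisimple doubles $D^\omega(G)$ of abelian groups, criteria were found by Mason–Ng [MN], Liu–Ng [LN] and Li–Liu [LL].

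The second family consists of the quasi-Hopf algebras $u_q(G)$ related to logarithmic conformal field theory. They were constructed at even roots of unity in [CGR, GLO, N1] and at arbitrary roots of unity by Negron [N2]. At suitable odd orders they recover Lusztig's Hopf algebras. At even orders the usual Hopf structure on restricted quantum $\mathfrak{sl}_2$ generally admits no braiding [KS], but this does not exclude other Hopf structures. I know of no earlier criterion for genuineness in this family.

### New results

**Theorem A.**

1. $D(A(n,s,q))$ is genuine if and only if $v(s)<v(n)$.
2. $\mathrm Q\mathbf u_q(\mathfrak g)$ is genuine in exactly the following cases.

| Type of $\mathfrak g$ | Condition |
|---|---|
| $A_r$, $r$ odd | $v(n)>v(r+1)$ |
| $B_r$ or $E_7$ | $4\mid n$ |
| $C_r$ or $D_r$, $r\equiv2 \pmod 4$ | $4\mid n$ |
| $C_r$ or $D_r$, $r$ odd | $8\mid n$ |

This also corrects some cases listed in the arXiv version of [LVZ]; see Remark 3.2.

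Now let $G$ be simply connected and almost simple, with weight lattice $X$. Normalize the invariant form so that short roots have square length $2$. Let $\delta$ be the least positive integer with $\delta(X,X)\subset\mathbb Z$. For any root of unity $\xi$ put
$$q=\xi^\delta,\qquad q(\lambda,\nu)=\xi^{\delta(\lambda,\nu)},\qquad \Lambda=\{\mu\in X:\ q(\mu,-)^2=1,\ q(\mu,\mu)=1\}.$$
Then $\Lambda$ is a sublattice of finite index, stable under the Weyl group $W$. Let $u_q(G)$ be the quasi-Hopf algebra attached to these data in [N2].

**Theorem B.** The following are equivalent.

1. $u_q(G)$ is genuine.
2. There are $\lambda\in X$ and $m\ge1$ with $m\lambda\in\Lambda$ and $q(\lambda,\lambda)^m\ne1$.
3. The order of $\xi$ is divisible by $4$, and $G$ has type $A_r$ with $r$ odd, $B_r$ or $D_r$ with $4\nmid r$, $C_r$, or $E_7$.

For $G=\mathrm{SL}_2$ and $\xi=e^{\pi i/2p}$, the category $\operatorname{rep}u_q(G)$ is tensor equivalent to the module category of $\mathcal W_p$ [GN]. This gives the following.

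**Corollary C.** For every $p\ge2$, the module category of $\mathcal W_p$ is not tensor equivalent to the representation category of a Hopf algebra.

For even $p$, the invertible objects of this category have trivial associator. So the method of one-dimensional modules cannot prove Corollary C.

The main work is the implication (2)⇒(1) of Theorem B, in Section 5. A fiber functor gives a twisted form of the quantum flag variety. Tensoring with a line bundle on it has nonzero Lefschetz number, whereas (2) forces such a number to vanish. This argument uses simple connectedness, and I do not treat other isogeny types.

## 2. A standard lemma

**Lemma 2.1.**

(a) Let $Q$ be a quadratic form on a finite abelian group $\Gamma$. Suppose $Q(\gamma)^m=1$ whenever $m\gamma=0$ and $m$ is a prime power. Then $Q(\gamma)=\beta(\gamma,\gamma)$ for a bicharacter $\beta$, and the pointed braided fusion category with form $Q$ has a fiber functor.

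(b) Suppose a braided tensor category has a fiber functor. If $Y^{\otimes m}\cong\mathbf 1$ and $Y$ has self-braiding scalar $Q(Y)$, then $Q(Y)^m=1$.

*Proof.* (a) Write $\Gamma=\bigoplus\langle\gamma_i\rangle$ with each $\gamma_i$ of prime power order. Set $\beta(\gamma_i,\gamma_i)=Q(\gamma_i)$. For $i<j$ set $\beta(\gamma_i,\gamma_j)=Q(\gamma_i+\gamma_j)/Q(\gamma_i)Q(\gamma_j)$ and $\beta(\gamma_j,\gamma_i)=1$. The hypothesis makes $\beta$ well defined. A pointed braided fusion category is determined by its quadratic form [EGNO, §8.4], so ours is $\mathrm{Vec}_\Gamma$ with trivial associator and braiding $\beta$.

(b) The fiber functor sends the braiding of $Y^{\otimes m}$ with $Y$ to $Q(Y)^m$ times the flip. It sends the braiding of $\mathbf 1$ with $Y$ to the flip. ∎

## 3. The doubles

Let $q$ be a primitive $n^2$-th root of unity and $c$ an integer $r\times r$ matrix. Put $\chi(a,b)=q^{a^Tcb}$ for $a,b\in\mathbb Z^r$. Let $\epsilon_i$ be the standard basis. Represent $(\mathbb Z/n)^r$ by $\{0,\dots,n-1\}^r$, and write $\bar a$ for the representative of $a$. For representatives $a,b$ put
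$$\kappa(a,b)=a+b-\overline{a+b}\in n\mathbb Z^r.$$

Let $A$ be a finite-dimensional quasi-Hopf algebra of the following form. As an algebra it is $\mathbb N$-graded. Its degree zero part $A_0$ is the function algebra of $(\mathbb Z/n)^r$, with idempotents $1_a$ and the usual coproduct. It is generated over $A_0$ by elements $e_1,\dots,e_r$ of degree one with $e_i1_a=1_{\overline{a+\epsilon_i}}e_i$. The coproduct and associator are
$$\Delta(e_i)=\sum_b\chi(\epsilon_i,b)\,e_i\otimes1_b+\sum_{a,b}\chi(a,\kappa(b,\epsilon_i))^{-1}\,1_a\otimes e_i1_b,$$
$$\phi=\sum_{a,b,b'}\omega(a,b,b')\,1_a\otimes1_b\otimes1_{b'},\qquad \omega(a,b,b')=\chi(a,\kappa(b,b'))^{-1}.$$

The algebra $A(n,s,q)$ has this form with $c=(-s)$ [Liu, §2.2]. So does $A_q(\mathfrak g)$, with $c_{ij}=(\alpha_i,\alpha_j)$ [LVZ, §2.1].

**Theorem 3.1.** The following are equivalent.

1. $D(A)$ is not genuine.
2. $\chi(a,a)^m=1$ whenever $a\in\mathbb Z^r$ and $m\ge1$ satisfy $ma\in n\mathbb Z^r$ and $(c+c^T)a\in n\mathbb Z^r$.
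3. $D(A_0)$ is not genuine.

*Proof.* Put $\mathcal C=\operatorname{rep}A$ and $\mathcal C_0=\operatorname{rep}A_0$. The representation categories of the doubles are the centers $Z(\mathcal C)$ and $Z(\mathcal C_0)$.

We first describe $Z(\mathcal C_0)$. The cocycle $\omega$ is symmetric in its last two arguments. So a half-braiding $Y\otimes V\to V\otimes Y$ on a line $Y$ of degree $a$ is given by scalars $f(b)$ on the components $V_b$, subject to
$$f(\overline{b+b'})=f(b)f(b')\,\omega(a,b,b')^{-1}.$$
One solution is $f(b)=\psi(b)$ for each character $\psi$ of $\mathbb Z^r$ such that $\psi\cdot\chi(a,-)$ is trivial on $n\mathbb Z^r$. Call the resulting object $Y(a,\psi)$.

These are $n^{2r}$ distinct invertible objects, so $Z(\mathcal C_0)$ is pointed. The self-braiding of $Y(a,\psi)$ is $\psi(a)$, and
$$Y(a,\psi)\otimes Y(a',\psi')=Y\big(\overline{a+a'},\ \psi\psi'\chi(-,\kappa(a,a'))^{-1}\big).$$
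Consequently
$$Y(a,\psi)^{\otimes m}\cong\mathbf 1\iff ma\in n\mathbb Z^r\ \text{ and }\ \psi^m=\chi(-,a)^m. \tag{3.1}$$
In that case $\psi(a)^m=\chi(a,a)^m$.

**(1)⇒(2).** This is the method of Liu and Ng. Take $a,m$ as in (2). Replacing $a$ by $\bar a$ does not change $\chi(a,a)$. The character $\psi=\chi(-,a)$ is admissible because $(c+c^T)a\in n\mathbb Z^r$.

Make $Y=Y(a,\psi)$ an $A$-module by letting each $e_i$ act by zero, and let $V\in\mathcal C$. On $Y\otimes V_b$, the element $e_i$ acts as $\psi(\kappa(b,\epsilon_i))e_i$. On $V_b\otimes Y$ it acts as $\psi(\epsilon_i)e_i$. Since
$$\psi(\overline{b+\epsilon_i})\,\psi(\kappa(b,\epsilon_i))=\psi(\epsilon_i)\psi(b),$$
the half-braiding is $A$-linear. Thus $Y\in Z(\mathcal C)$. The computation giving (3.1) shows that $Y^{\otimes m}\cong\mathbf 1$ there too. Lemma 2.1(b) gives $\chi(a,a)^m=1$.

**(2)⇒(3).** Suppose (3.1) holds with $m$ a prime power. By Lemma 2.1(a), it suffices to show $\chi(a,a)^m=1$.

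Put $g=\gcd(m,n)$ and $t=m/g$. Then $ga\in n\mathbb Z^r$. The character $\theta=\psi\chi(-,a)^{-1}$ satisfies
$$\theta^m=1,\qquad \theta^n=\big(\chi(a,-)\chi(-,a)\big)^{-n}.$$
Since $m\mid nt$, we get $\theta^{nt}=1$. This says that $(c+c^T)ta\in n\mathbb Z^r$.

The integers $g$ and $t$ are powers of one prime. If $t\mid g$, apply (2) to the pair $(ta,g/t)$ to get $\chi(a,a)^{tg}=1$. If $g\mid t$, then $g^2\mid m$ and $\chi(a,a)^{g^2}=\chi(ga,ga)=1$.

**(3)⇒(1).** The projection $A\to A_0$ and the inclusion $A_0\to A$ give tensor functors $\mathcal C_0\to\mathcal C\to\mathcal C_0$ whose composite is the identity. Given an object of $Z(\mathcal C)$, restrict it to $A_0$ and keep only its half-braiding with $\mathcal C_0$. This defines a tensor functor $Z(\mathcal C)\to Z(\mathcal C_0)$. Compose it with a fiber functor on $Z(\mathcal C_0)$. ∎

**Proof of Theorem A(1).** Here $\chi(a,a)^m=q^{-msa^2}$, and
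$$\frac{msa^2}{n^2}=\frac12\cdot\frac{ma}{n}\cdot\frac{2sa}{n}.$$
So condition (2) of Theorem 3.1 fails exactly when $ma/n$ and $2sa/n$ can both be odd integers. This is impossible if $v(s)\ge v(n)$. If $v(s)<v(n)$, take $m=2^{v(s)+1}$ and $a=n/m$. ∎

**Proof of Theorem A(2).** Identify $\mathbb Z^r$ with the root lattice $L$, which is even, and let $L^*$ be its dual lattice. The hypotheses on $a,m$ say that $u=ma/n\in L$ and $y=2a/n\in L^*$. Since $m(a,a)=n^2(u,y)/2$, the condition fails for $a,m$ exactly when $(u,y)$ is odd.

Call $e\ge1$ *critical* if some $y\in L^*$ satisfies $2^ey\in L$ and $v((y,y))=-e$. We claim that $D(A)$ is genuine if and only if there is a critical $e<v(n)$.

Given such $e$ and $y$, take $a=ny/2$ and $m=2^{e+1}$. Then $(u,y)=2^e(y,y)$ is odd.

Conversely, suppose $(u,y)$ is odd, and put $e=v(m)-1$. As $(u,u)=(m/2)(u,y)$ is even, $e\ge1$. As $(a,y)=(n/m)(u,y)$ is an integer, $e<v(n)$. Also $(m/2)y\in L$ and $v((y,y))=-e$. An odd multiple of $y$ therefore shows that $e$ is critical.

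It remains to list the critical values. Note that $(y,y)$ modulo $2\mathbb Z$ depends only on the class of $y$ in $L^*/L$.

- In type $A_r$, the class $j\in\mathbb Z/(r+1)$ has norm $j(r+1-j)/(r+1)$. With $f=v(r+1)$, the requirements are $e=f-2v(j)\ge1$ and $e\ge f-v(j)$. So the only critical value is $e=f$, and it occurs exactly when $r$ is odd.
- In type $B_r$, $L\cong A_1^{\oplus r}$ and $e=1$.
- In type $E_7$, the nonzero class has order $2$ and norm $3/2$, so $e=1$.
- In types $C_r$ and $D_r$, $L$ is the lattice $D_r$. Its nonzero classes have norms $1,r/4,r/4$. The last two have order $4$ for odd $r$ and order $2$ for even $r$. So $e=2$ for odd $r$, and $e=1$ for $r\equiv2\pmod4$. There is no critical value if $4\mid r$.
- In type $F_4$, $L\cong D_4$. In types $E_6,E_8,G_2$, the determinant of $L$ is odd. There is no critical value in these cases. ∎

**Remark 3.2.** Section 6 of the arXiv version of [LVZ] lists type $A_r$ with $(r+1)\mid n$, and type $E_6$ with $3\mid n$, among the genuine cases. This is incorrect in general. For example, if $n$ is odd then $Z(\mathcal C_0)$ is pointed of odd order. It therefore has a fiber functor, and so does $Z(\mathcal C)$.

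## 4. Quantum groups

From now on $G,X,\xi,q,\Lambda$ are as in Theorem B. Let $\alpha_i,\varpi_i$ $(i\in I)$ be the simple roots and fundamental weights, and put $\rho=\sum\varpi_i$. Let $d(\nu)$ be Weyl's dimension polynomial.

Let $\operatorname{Rep}G_q$ be the category of locally finite $X$-graded modules over Lusztig's divided power algebra. We write $\operatorname{rep}$ for finite-dimensional modules. Our conventions are those of [N1, §2]. In particular $\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i$, and the braiding is
$$\sigma_{V,V'}(x\otimes x')=q(\operatorname{wt}x,\operatorname{wt}x')^{-1}\,x'\otimes x+\cdots, \tag{4.1}$$
where the omitted terms raise the weight of $x$ and lower that of $x'$.

### 4.1. The results we use

**Quantum Frobenius** [N2, §9 and the theorems of the introduction]. The simple modules with highest weights in $\Lambda$ span a semisimple tensor subcategory $\mathcal E\subset\operatorname{rep}G_q$. Its objects have all their weights in $\Lambda$, and they have trivial double braiding with every module. There is a dimension-preserving symmetric equivalence $\mathcal E\simeq\operatorname{rep}\check G$ for an algebraic group $\check G$.

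The braided tensor category $\operatorname{rep}u_q(G)$ is the de-equivariantization by $\mathcal E$. That is, it is the category of finitely presented modules in $\operatorname{Rep}G_q$ over the commutative algebra $\mathcal O(\check G)$. The free module functor $\operatorname{rep}G_q\to\operatorname{rep}u_q(G)$ is a braided tensor functor. It sends objects of $\mathcal E$ to sums of copies of $\mathbf 1$.

**Induction.** Let $B_q$ be the negative Borel subgroup and $P_i\supset B_q$ the minimal parabolic subgroups, all understood through their categories of locally finite $X$-graded modules. Let $\operatorname{Ind}_i$ and $\operatorname{Ind}$ denote induction from $B_q$ to $P_i$ and to $G_q$. They satisfy the tensor identity, and $R\operatorname{Ind}_i$ can be computed on the rank one Levi subgroup. The following hold for every $q$.

- **(I1)** If $l=\langle\nu,\alpha_i^\vee\rangle\ge-1$, then $R\operatorname{Ind}_i\mathbb C_\nu$ is concentrated in degree $0$. Its weights are $\nu,\nu-\alpha_i,\dots,\nu-l\alpha_i$, each with multiplicity one [APW, An]. In particular $R\operatorname{Ind}_i\mathbb C=\mathbb C$ and $R\operatorname{Ind}_i\mathbb C_{-\rho}=0$.
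- **(I2)** For dominant $\nu$, $R\operatorname{Ind}\mathbb C_\nu$ is concentrated in degree $0$ and has dimension $d(\nu)$. This is Kempf vanishing with Weyl's formula [W, RH, An].
- **(I3)** For dominant $\nu$ there are modules $N_w(\nu)\in\operatorname{rep}B_q$, $w\in W$, such that $N_1(\nu)=\mathbb C_\nu$ and $N_{w_0}(\nu)$ is a $G_q$-module. If $s_iw>w$, then $N_{s_iw}(\nu)$ is a $P_i$-module and $R\operatorname{Ind}_iN_w(\nu)\cong N_{s_iw}(\nu)$.

Statement (I3) is [RH, Theorem 5.2 and Lemma 5.3], where the ground field has positive characteristic. We recall why it holds over $\mathbb C$ as well.

Here $N_w$ is dual to the Demazure module $V_w$, and $V_w$ generates $V_{s_iw}$ over $P_i$. By Kashiwara's string property [Ka], $V_w$ has a filtration over the rank one Borel subalgebra whose quotients are Weyl modules or generating extremal lines of Weyl modules. Replacing each line by its Weyl module gives the dimension of $V_{s_iw}$. These facts are proved over the ring of integral Laurent polynomials in [RH, §§3.5–3.6], so they survive any specialization.

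By (I1), the higher derived functors of $\operatorname{Ind}_i$ vanish on $N_w$, and $\dim\operatorname{Ind}_iN_w=\dim N_{s_iw}$. The adjunction map $N_{s_iw}\to\operatorname{Ind}_iN_w$ is injective because $V_w$ generates $V_{s_iw}$. So it is an isomorphism.

### 4.2. Proof of (1)⇒(2) in Theorem B

Call a fiber functor $F$ on $\operatorname{rep}G_q$ *small* if $F(\sigma_{V,E})$ is the flip for all $V\in\operatorname{rep}G_q$ and $E\in\mathcal E$.

**Lemma 4.1.** $\operatorname{rep}u_q(G)$ has a fiber functor if and only if $\operatorname{rep}G_q$ has a small one.

*Proof.* A fiber functor pulled back from $\operatorname{rep}u_q(G)$ is small, because objects of $\mathcal E$ become trivial there.

Conversely, let $F$ be small. Its restriction to $\mathcal E$ is symmetric, so $Z=F(\mathcal O(\check G))$ is isomorphic to the usual coordinate ring of $\check G$. Smallness implies that $F$ induces an exact monoidal functor from $\operatorname{rep}u_q(G)$ to $Z$-modules with $\otimes_Z$. Its values are dualizable, hence finitely generated projective. Taking the fiber at a point of $\operatorname{Spec}Z$ gives a fiber functor. ∎

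Suppose (2) is false. Apply Lemma 2.1(a) to the quadratic form $q(\lambda,\lambda)$ on $X/\Lambda$. We get a bicharacter $\beta$ of $X/\Lambda$ such that $q(-,-)/\beta$ is alternating on $X$. Since $X$ is free, there is a bicharacter $J$ of $X$ with
$$J(\lambda,\nu)/J(\nu,\lambda)=q(\lambda,\nu)/\beta(\lambda,\nu).$$
Let $F$ be the forgetful functor with tensor structure $x\otimes x'\mapsto J(\operatorname{wt}x,\operatorname{wt}x')\,x\otimes x'$.

For $E\in\mathcal E$ we have $\sigma_{V,E}=\sigma_{E,V}^{-1}$. The left side cannot raise weights in $E$, and the right side cannot lower them. So the omitted terms in (4.1) vanish. Hence $F(\sigma_{V,E})$ is the flip multiplied by $\beta(\operatorname{wt}x,\operatorname{wt}x')^{-1}$. This factor is $1$, since $\operatorname{wt}x'\in\Lambda$. Thus $F$ is small, and $u_q(G)$ is not genuine. ∎

## 5. Proof of (2)⇒(1) in Theorem B

Suppose, for a contradiction, that $F$ is a small fiber functor and that
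$$\mu=m\lambda\in\Lambda,\qquad \varepsilon=q(\lambda,\mu)\ne1.$$
Note that $\varepsilon^m=q(\mu,\mu)=1$. Adding a large multiple of $\operatorname{ord}(\xi)\rho$ to $\lambda$, we may assume that $\lambda$ is dominant and regular.

### Step 1. $F$ preserves dimensions

The map $V\mapsto\dim F(V)$ is a homomorphism on the Grothendieck ring $\mathbb Z[X]^W$. So it is evaluation of characters at some $t\in\operatorname{Hom}(X,\mathbb C^\times)$.

On $\mathcal E$ the functor $F$ is symmetric, so it preserves dimensions there. The characters of $\mathcal E$ span $\mathbb Z[\Lambda]^W$, and hence $t|_\Lambda=1$. Thus $t$ has finite order, which gives $\dim F(V)\le\dim V$.

The composition factors of $V^{\otimes k}$ have dimensions bounded by a polynomial $p(k)$, by Weyl's formula. Therefore
$$(\dim F(V))^k\ge\operatorname{length}(V^{\otimes k})\ge(\dim V)^k/p(k).$$
Letting $k\to\infty$ gives $\dim F(V)=\dim V$.

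### Step 2. The twisted coordinate algebra

Extend $F$ to $\operatorname{Rep}G_q$, and let $S$ be the value of its right adjoint on $\mathbb C$. This is the Hopf–Galois object attached to $F$ [U]. It is an algebra in $\operatorname{Rep}G_q$, it is injective as an object, and $S^{G_q}=\mathbb C$.

Each $\varphi\in F(V)^*$ corresponds to a morphism $\hat\varphi:V\to S$, and
$$\hat\varphi(x)\,\hat\psi(x')=\widehat{\varphi\otimes\psi}\,(x\otimes x'). \tag{5.1}$$
Let $V$ be finite-dimensional, with dual bases $f_j$ of $F(V)$ and $\varphi_j$ of $F(V)^*$. The projection formula gives an isomorphism of left $S$-modules in $\operatorname{Rep}G_q$,
$$S\otimes V\xrightarrow{\ \sim\ }S\otimes F(V),\qquad a\otimes x\mapsto\sum_j a\,\hat\varphi_j(x)\otimes f_j. \tag{5.2}$$

Let $E\in\mathcal E$ be the simple module of lowest weight $-\mu$, with lowest weight vector $e$. Choose a basis $\varphi_1,\dots,\varphi_\ell$ of $F(E)^*$ and put $z_j=\hat\varphi_j(e)$. Each $z_j$ has weight $-\mu$ and is killed by the divided powers $F_i^{(k)}$, $k>0$.

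By (4.1), $\sigma_{V,E}(x\otimes e)=q(\operatorname{wt}x,\mu)\,e\otimes x$. Apply (5.1) and smallness, with $V$ a finite-dimensional submodule of $S$. This gives
$$a z_j=q(\operatorname{wt}a,\mu)\,z_ja\qquad\text{for every weight vector }a\in S. \tag{5.3}$$

As an ordinary left $S$-module, $S\otimes e$ is a direct summand of $S\otimes E$. By (5.2), the map $S\to S^\ell$, $a\mapsto(az_j)_j$, is therefore split injective. So there are $b_j\in S$ with
$$\sum_j z_jb_j=1. \tag{5.4}$$
We may take each $b_j$ of weight $\mu$. Since $q(\mu,\mu)=1$, equation (5.3) shows that each $z_i$ commutes with all $z_j$ and all $b_j$.

### Step 3. The twisted flag variety

Let $\mathcal Q$ be the Grothendieck category of left $S$-modules in $\operatorname{Rep}B_q$. It is a twisted version of the quantum flag variety of [BK]. For $M\in\operatorname{rep}B_q$ and $N\in\mathcal Q$,
$$R\operatorname{Hom}_{\mathcal Q}(S\otimes M,N)=R\operatorname{Hom}_{B_q}(M,N). \tag{5.5}$$

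Put $t_\nu=-\otimes\mathbb C_\nu$. We identify $t_\nu N$ with $N$ as an $S$-module. The weights are shifted by $\nu$, and $F_i^{(k)}$ is rescaled by $q(\alpha_i,\nu)^{-k}$. Then $t_\nu t_{\nu'}=t_{\nu+\nu'}$ strictly. Write
$$\mathcal O(\nu)=t_\nu S,\qquad \mathcal O=\mathcal O(0),\qquad T=t_\lambda.$$

Define natural transformations $\zeta_j:\mathrm{Id}\to T^m$ by
$$\zeta_{j,N}(x)=q(\operatorname{wt}x,\mu)\,z_jx\qquad(x\in N).$$
These maps are $S$-linear by (5.3). They are $B_q$-linear because $F_i^{(k)}(z_jx)=z_jF_i^{(k)}x$, and the scalar factor matches the rescaling in $t_\mu N$. From the definition,
$$\zeta_{j,TN}=\varepsilon\,T(\zeta_{j,N}). \tag{5.6}$$

Put $K_j=\operatorname{cone}(\zeta_j)$. It commutes with $T^m$, because $\varepsilon^m=1$. We claim that
$$K_\ell\cdots K_1=0\quad\text{on the derived category of }\mathcal Q. \tag{5.7}$$
Indeed, $K_\ell\cdots K_1N$ is the Koszul complex
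$$N\to(T^mN)^{\oplus\ell}\to\cdots\to T^{\ell m}N$$
of the commuting operators $\zeta_j$. The linear operators $\eta_j(x)=q(\operatorname{wt}x,\mu)^{-1}b_jx$ are natural in $N$ and commute with all $\zeta_i$. By (5.4), $\sum\zeta_j\eta_j=1$. So the Koszul complex is contractible as a complex of vector spaces.

Let $\mathcal D\subset D^+(\mathcal Q)$ be the triangulated subcategory generated by all $\mathcal O(\nu)$. It contains $S\otimes M$ for each $M\in\operatorname{rep}B_q$.

**Lemma 5.1.** $\mathcal D$ is generated by the $\mathcal O(\nu)$ with $\nu$ dominant. Its graded Hom spaces have finite total dimension, and its Euler form satisfies
$$\chi(\mathcal O(\nu'),\mathcal O(\nu))=d(\nu-\nu').$$
Moreover $R\operatorname{Hom}(\mathcal O,\mathcal O)=\mathbb C$.

*Proof.* By (5.7), $\mathcal O(\nu)$ lies in the triangulated category generated by $\mathcal O(\nu+\mu),\dots,\mathcal O(\nu+\ell\mu)$. Since $\mu$ is dominant and regular, iteration proves the first assertion.

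For dominant $\nu$, combine (5.5), the tensor identity, (I2) and (5.2):
$$R\operatorname{Hom}(\mathcal O,\mathcal O(\nu))=R\operatorname{Hom}_{G_q}(\mathbb C,S\otimes\operatorname{Ind}\mathbb C_\nu)=F(\operatorname{Ind}\mathbb C_\nu).$$
This has dimension $d(\nu)$ by Step 1. Finiteness follows by generation and twisting.

By (5.7), the function $h(\nu)=\chi(\mathcal O,\mathcal O(\nu))$ satisfies
$$\sum_k(-1)^k\binom{\ell}{k}h(\nu+k\mu)=0.$$
So the polynomial $d$ satisfies this recurrence on the dominant cone, and hence everywhere. The recurrence determines $h$ from its dominant values. Thus $h=d$. ∎

Give $\mathcal D$ the dg enhancement by bounded below complexes of injectives, choosing a small model stable under all $t_\nu$. Then $T$ is a strict dg automorphism and (5.6) holds strictly. From now on, functors on $\mathcal D$ are dg quasi-functors. Adjoints, cones and isomorphisms of functors are understood in that sense.

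### Step 4. Demazure functors

Let $\mathcal D_i\subset\mathcal D$ be the triangulated subcategory generated by the objects $S\otimes V$ with $V\in\operatorname{rep}P_i$.

**Lemma 5.2.** There is a semiorthogonal decomposition $\mathcal D=\langle t_{-\rho}\mathcal D_i,\ \mathcal D_i\rangle$.

*Proof.* For $V\in\operatorname{rep}P_i$ and $M\in\operatorname{rep}B_q$, equation (5.5) and the tensor identity give
$$R\operatorname{Hom}(S\otimes V,S\otimes M)=R\operatorname{Hom}_{P_i}(V,S\otimes R\operatorname{Ind}_iM). \tag{5.8}$$
By (I1), this vanishes for $M=V'\otimes\mathbb C_{-\rho}$ with $V'\in\operatorname{rep}P_i$. This proves semiorthogonality.

Consider those $M$ for which every $S\otimes V\otimes M$, $V\in\operatorname{rep}P_i$, lies in the category generated by the two parts. This class has the two-out-of-three property for short exact sequences. It is closed under tensoring on the left with $P_i$-modules. It contains $\mathbb C_\nu$ whenever $\langle\nu,\alpha_i^\vee\rangle\in\{0,-1\}$.

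The $P_i$-module $\operatorname{Ind}_i\mathbb C_{\varpi_i}$ has two weights, whose pairings with $\alpha_i^\vee$ are $1$ and $-1$. Tensoring with it repeatedly shows that the class contains every $\mathbb C_\nu$. ∎

We obtain a triangle of functors
$$D_i\to\mathrm{Id}\to C_i.$$
Here $D_i$ is the coreflection onto $\mathcal D_i$, and $C_i$ is the reflection onto $t_{-\rho}\mathcal D_i$. We record two formal properties.

- The functor $t_\rho C_it_{-\rho}$ is the reflection onto $\mathcal D_i$. So it is left adjoint to the endofunctor $D_i$.
- If $\langle\nu,\alpha_i^\vee\rangle=0$, then $t_\nu$ preserves both parts of the decomposition. So it commutes with $C_i$.

**Lemma 5.3.** The $D_i$ satisfy the braid relations up to isomorphism, and so do the $C_i$. The product $D_{w_0}$ along a reduced word for $w_0$ is $R\operatorname{Hom}(\mathcal O,-)\otimes\mathcal O$.

*Proof.* Let $\nu$ be dominant and $s_iw>w$. By (5.8), (I1) and (I3),
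$$D_i(S\otimes N_w(\nu))\cong S\otimes N_{s_iw}(\nu).$$

Let $J\subset I$. Let $\Phi$ be the product of the $D_i$ along a reduced word for the longest element $w_J$ of the corresponding parabolic subgroup of $W$. Then $\Phi\mathcal O(\nu)\cong S\otimes N_{w_J}(\nu)$, which lies in $\mathcal D_J=\bigcap_{j\in J}\mathcal D_j$. By Lemma 5.1, the whole image of $\Phi$ lies in $\mathcal D_J$.

The map $\Phi\to\mathrm{Id}$ induces an isomorphism on $R\operatorname{Hom}(N,-)$ for every $N\in\mathcal D_J$. So $\Phi$ is the coreflection onto $\mathcal D_J$, and it is independent of the reduced word. The case $|J|=2$ gives the braid relations for the $D_i$. Taking left adjoints and conjugating by $t_\rho$ gives those for the $C_i$.

For $J=I$, equation (5.2) shows that $S\otimes N_{w_0}(\nu)$ is a sum of copies of $\mathcal O$. So $\mathcal D_I$ is generated by $\mathcal O$. Since $R\operatorname{Hom}(\mathcal O,\mathcal O)=\mathbb C$, the coreflection has the stated form. ∎

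### Step 5. A finite resolution of the identity

For $N,M\in\mathcal D$ put $[N,M]=R\operatorname{Hom}(N,-)\otimes M$. Let $\mathcal I$ be the class of endofunctors obtained from these by isomorphisms, shifts and finitely many cones. We do not close under direct summands.

The class $\mathcal I$ is stable under postcomposition with any endofunctor. It is stable under precomposition with $t_\nu$ and $D_i$, since these have left adjoints. Hence it is also stable under precomposition with $C_i$. By Lemma 5.3 it contains $D_{w_0}$.

The next proposition is a categorical form of Steinberg's basis theorem. For classical flag varieties over $\mathbb Z$, Samokhin and van der Kallen [SvdK] prove the stronger statement that a full exceptional collection exists, also using Demazure functors.

**Proposition 5.4.** $\mathrm{Id}\in\mathcal I$.

*Proof.* Let $C_w$ be the product of the $C_i$ along a reduced word for $w$. We prove $C_w\in\mathcal I$ by descending induction on the length of $w$. Put
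$$J=\{i:s_iw<w\},\qquad \varpi=\sum_{i\in J}\varpi_i,\qquad \Phi=t_\varpi C_w.$$

If $i\in J$, then $w$ has a reduced word beginning with $i$. So the image of $\Phi$ lies in $t_{\varpi-\rho}\mathcal D_i$. This equals $\mathcal D_i$, because $\langle\varpi-\rho,\alpha_i^\vee\rangle=0$. Hence $C_i\Phi=0$.

If $i\notin J$, then $t_\varpi$ commutes with $C_i$. So $C_i\Phi\cong t_\varpi C_{s_iw}$, which lies in $\mathcal I$ by induction.

Thus $C_i\Phi\in\mathcal I$ for every $i$. Take a reduced word $i_1,i_2,\dots$ for $w_0$. The cone of $D_{w_0}\Phi\to\Phi$ is an iterated extension of the functors
$$D_{i_1}\cdots D_{i_{k-1}}C_{i_k}\Phi,$$
so it lies in $\mathcal I$. Also $D_{w_0}\Phi\in\mathcal I$. Therefore $\Phi\in\mathcal I$, and $C_w=t_{-\varpi}\Phi\in\mathcal I$. The case $w=1$ is the proposition. ∎

### Step 6. The trace of $T$ is nonzero

For an endofunctor $\Phi$, let $HH(\Phi)$ be the Hochschild homology of $\mathcal D$ with coefficients in the bimodule $R\operatorname{Hom}(-,\Phi-)$. Triangles of functors give long exact sequences. By the Yoneda lemma, $HH([N,M])$ is the cohomology of $R\operatorname{Hom}(N,M)$.

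The following argument is a case of the noncommutative Lefschetz formula; compare [Lun].

Let $\mathsf K$ be the quotient of $K_0(\mathcal D)\otimes\mathbb Q$ by the classes $x$ with $\chi(-,x)=0$. By Lemma 5.1, the map
$$x\mapsto\big(\nu\mapsto\chi(\mathcal O(-\nu),x)\big)$$
identifies $\mathsf K$ with the span of the translates of the polynomial $d$. So $0<\dim\mathsf K<\infty$. The functor $T$ acts by translation by $\lambda$, which is unipotent.

For every $\Phi\in\mathcal I$, the space $HH(\Phi)$ is finite-dimensional, $\Phi$ acts on $\mathsf K$, and
$$\sum_k(-1)^k\dim HH_k(\Phi)=\operatorname{tr}(\Phi\mid\mathsf K).$$
Indeed, for $\Phi=[N,M]$ both sides equal $\chi(N,M)$, and all three assertions pass to shifts and cones.

By Proposition 5.4, $T\in\mathcal I$. So the Euler characteristic of $HH(T)$ is $\dim\mathsf K$. In particular,
$$HH(T)\ne0. \tag{5.9}$$

### Step 7. The trace of $T$ is zero

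The space $HH(T^n)$ is computed by the Hochschild complex with terms
$$\operatorname{Hom}(x_k,T^nx_0)\otimes\operatorname{Hom}(x_{k-1},x_k)\otimes\cdots\otimes\operatorname{Hom}(x_0,x_1).$$
Applying $T$ to every factor gives an automorphism $T_*$ of this complex. An automorphism acts trivially on the Hochschild homology twisted by that same automorphism; this is the paracyclic identity $bB+Bb=1-T_*^n$ of [GJ]. Hence
$$T_*^n=1\quad\text{on }HH(T^n).$$

Let $\zeta_{j*}:HH(T^n)\to HH(T^{n+m})$ be induced by composition with $\zeta_{j,T^nx_0}$. Equation (5.6) gives $\zeta_{j*}T_*=\varepsilon\,T_*\zeta_{j*}$.

Suppose $n>0$ and $n\equiv1\pmod m$. Apply this relation $n(n+m)$ times. Since $T_*^{n(n+m)}$ is the identity on both source and target,
$$\zeta_{j*}=\varepsilon^{n(n+m)}\zeta_{j*}=\varepsilon\,\zeta_{j*}.$$
As $\varepsilon\ne1$, we conclude that $\zeta_{j*}=0$.

Let $\mathcal T$ be the class of functors generated under shifts and cones by the $T^n$ with $n>0$ and $n\equiv1\pmod m$. It is stable under postcomposition with $T^m$ and with each $K_j$. For every $\Phi\in\mathcal T$ and every $j$,
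$$\operatorname{colim}\Big(HH(\Phi)\xrightarrow{\zeta_j}HH(T^m\Phi)\xrightarrow{\zeta_j}HH(T^{2m}\Phi)\to\cdots\Big)=0. \tag{5.10}$$
We have just proved this for the generators. It passes to cones because filtered colimits are exact.

Suppose $\Phi\in\mathcal T$ and $HH(\Phi)\ne0$. Then the maps in (5.10) cannot all be isomorphisms. So $HH(K_jT^{km}\Phi)\ne0$ for some $k\ge0$.

Start with $\Phi=T$, using (5.9), and apply this observation for $j=1,\dots,\ell$ in turn. Since the $K_j$ commute with $T^m$, we obtain
$$HH(K_\ell\cdots K_1T^{1+km})\ne0$$
for some $k$. This contradicts (5.7).

So no small fiber functor exists. By Lemma 4.1, $u_q(G)$ is genuine. ∎

## 6. Proof of (2)⇔(3) in Theorem B

Write $B(\lambda,\nu)=\delta(\lambda,\nu)\in\mathbb Z$.

**(3)⇒(2).** In each listed type there is a weight $\lambda$ with $B(\lambda,\lambda)$ odd.

| Type | $\lambda$ | $(\lambda,\lambda)$ | $\delta$ |
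|---|---|---|---|
| $A_r$, $r$ odd | $\varpi_1$ | $r/(r+1)$ | $r+1$ |
| $B_r$, $4\nmid r$ | spin weight | $r/2$ | $2$ for odd $r$, otherwise $1$ |
| $C_r$ | $\varpi_1$ | $1$ | $1$ |
| $D_r$, $4\nmid r$ | half-spin weight | $r/4$ | $4$ for odd $r$, otherwise $2$ |
| $E_7$ | $\varpi_7$ | $3/2$ | $2$ |

Take $m=\operatorname{ord}(\xi)/2$, which is even. Then $q(m\lambda,-)^2=1$, $q(\lambda,\lambda)^m=-1$, and $q(m\lambda,m\lambda)=(-1)^m=1$. So (2) holds.

**(2)⇒(3).** Put $\varepsilon=q(\lambda,\lambda)^m\neq 1$. Since $m\lambda\in\Lambda$, we have $\varepsilon^2=\varepsilon^m=1$. So $\varepsilon=-1$ and $m$ is even. From $\xi^{mB(\lambda,\lambda)}=-1$ we get
$$v(\operatorname{ord}\xi)=1+v(m)+v(B(\lambda,\lambda))\ge2.$$

Since $\xi^{2mB(\lambda,\nu)}=1$, we also have $v(B(\lambda,\nu))\ge v(B(\lambda,\lambda))$ for all $\nu\in X$. So $\lambda$ spans a rank one orthogonal summand of $X\otimes\mathbb Z_2$, where $\mathbb Z_2$ denotes the $2$-adic integers. The existence of such a summand is preserved by rescaling and by passing to the dual lattice.

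Suppose $G$ is not of a listed type. Up to scale, the dual of $X$ is then one of the following even lattices $L$:

- $A_r$ with $r$ even (this includes type $G_2$), $E_6$, or $E_8$;
- $D_r$ with $4\mid r$ (this includes the remaining types $B_r$ and $F_4$).

A rank one orthogonal summand $\mathbb Z_2u$ of $L\otimes\mathbb Z_2$ gives an element $u/(u,u)$ of $L^*\otimes\mathbb Z_2$. Its norm $1/(u,u)$ is not in $\mathbb Z_2$, because $L$ is even.

However, all norms in $L^*\otimes\mathbb Z_2$ lie in $\mathbb Z_2$. In the first case this holds because $\det L$ is odd. In the second it holds because the nonzero classes of $L^*/L$ have norms $1,r/4,r/4$ modulo $2\mathbb Z$. This contradiction proves (3) and completes the proof of Theorem B. ∎
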